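# Retracts of Valdivia compacta and complemented subspaces of Plichko spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct zero-dimensional compact spaces $L$ and $Z$ of weight $\aleph_2$ such that $L\times Z$ is Valdivia, while $L$ has no retractional skeleton. Thus the class of Valdivia compacta is not closed under factors, retracts, or zero-dimensional open images. We also prove that a complemented subspace of a Plichko space need not be Plichko, and need not have any projectional skeleton. The projection can have norm at most $1+\varepsilon$ in density $\aleph_1$, and norm one in density $\aleph_2$. All results are in ZFC, and all the cardinals are optimal.

## 1. Introduction

A compact space is *Valdivia* if it embeds in a cube $[0,1]^\Gamma$ so that the countably supported points of the image are dense in the image. A Banach space is *Plichko* (respectively, *1-Plichko*) if it has a linearly dense subset $G$ such that the functionals vanishing at all but countably many points of $G$ form a norming (respectively, 1-norming) subspace. The Plichko spaces are exactly the spaces with a countably norming Markushevich basis. Both classes are characterized by commuting families of retractions or projections, called skeletons. Dropping commutativity gives strictly larger classes. See [6, 9, 11] and Section 2.

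We settle the basic stability questions for these classes: whether they pass to retracts and to complemented subspaces.

### Previous results

Kalenda [6] asked whether a factor of a nonempty Valdivia product must be Valdivia. He proved that an open image of a Valdivia compactum is Valdivia if it has a dense set of $G_\delta$ points. Kubiś and Uspenskij [12] found a connected open image that is not Valdivia.

Kubiś and Michalewski [11] considered retracts, of which factors are a special case. They proved that retracts and zero-dimensional open images of Valdivia compacta are Valdivia **if they have weight at most $\aleph_1$** [11, Theorem 4.4]. They also proved that retracts of products of metrizable compacta are Valdivia; see [10] for a strengthening. Cúth [1, §6] asked the factor question for retractional skeletons.

For Banach spaces, the inheritance questions go back to [6, §4.5]. Kalenda showed that the isometric property of being 1-Plichko need not pass to complemented subspaces [6, §§4.5, 5.2]. Kubiś constructed a non-Plichko subspace of a Plichko space [8, Theorem 5.1]. By the results of [8, §6], that space is not complemented. Further non-Plichko subspaces appear in [7].

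In the positive direction, Kubiś proved that **1-complemented subspaces of 1-Plichko spaces of density $\aleph_1$** are 1-Plichko [8, Theorem 6.3]. This partially answered a question of Kalenda. Cúth [1, §6] asked the corresponding question, in arbitrary density, for skeletons of norm-one projections.

### New results

**Theorem A.** *There are zero-dimensional compact spaces $L$ and $Z$ of weight $\aleph_2$ such that $Z$ and $L\times Z$ are Valdivia, but $L$ has no retractional skeleton. In particular, $L$ is a factor, a retract, and a zero-dimensional open image of a Valdivia compactum, and $L$ is not Valdivia.*

In fact, $L\times Z$ embeds in a Cantor cube so that its finitely supported points are dense in it. So the semi-Eberlein compacta of [10] are not closed under factors or retracts either.

**Theorem B.** *For every $\varepsilon>0$ there are a 1-Plichko space $E$ of density $\aleph_1$ and a projection on $E$ of norm at most $1+\varepsilon$ whose range has no projectional skeleton. In particular, a complemented subspace of a Plichko space need not be Plichko.*

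**Theorem C.** *There are a 1-Plichko space $E$ of density $\aleph_2$ and a norm-one projection on $E$ whose range has no projectional skeleton. In particular, the range is not Plichko.*

These theorems answer the factor, retract and complementation questions above. By the positive results just quoted, $\aleph_2$ cannot be replaced by $\aleph_1$ in Theorems A and C, and $\varepsilon$ cannot be $0$ in Theorem B. Section 6 also answers a question from [9, §7] about families of 1-complemented separable subspaces.

Three classical ideas enter the proofs of Theorems B and C.

- The complemented embedding is modelled on the embeddings of spaces with the bounded approximation property due to Pełczyński [14] and Johnson, Rosenthal and Zippin [5].
- The accumulation of errors along a tree follows Ditor's method of bounding norms of projections from below [2]. Related arguments occur in [7, 8].
- The admissible subsets of $\omega_2$ come from the device behind Kuratowski's characterization of the alephs [13].

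All Banach spaces are real, and compact spaces are Hausdorff. For general background see [4].

## 2. Skeletons

Let $\Sigma$ be an upward directed partially ordered set in which every increasing sequence has a supremum. A *projectional skeleton* on a Banach space $X$ is a family $(T_\sigma)_{\sigma\in\Sigma}$ of bounded projections with separable ranges such that:

- $X=\bigcup_\sigma T_\sigma X$;
- $T_\sigma T_\tau=T_\tau T_\sigma=T_\sigma$ for $\sigma\le\tau$;
- $T_\sigma X=\overline{\bigcup_nT_{\sigma_n}X}$ whenever $\sigma_n\uparrow\sigma$.

Having a projectional skeleton is an isomorphic invariant.

A *retractional skeleton* on a compact space $L$ is a family $(r_\sigma)_{\sigma\in\Sigma}$ of retractions with metrizable ranges such that $r_\sigma r_\tau=r_\tau r_\sigma=r_\sigma$ for $\sigma\le\tau$, $r_{\sigma_n}\to r_\sigma$ pointwise whenever $\sigma_n\uparrow\sigma$, and $\lim_\sigma r_\sigma(x)=x$ for all $x$.

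We use three published facts.

1. A compact space is Valdivia if and only if it has a commutative retractional skeleton [11, Theorem 6.1].
2. A Banach space is Plichko if and only if it has a commutative projectional skeleton [9, Theorem 27].
3. If $(r_\sigma)$ is a retractional skeleton on $L$, then the operators $f\mapsto f\circ r_\sigma$ form a projectional skeleton on $C(L)$ [9, Proposition 28].

The following standard lemma adapts an arbitrary skeleton to a given system of coordinates. Let $\kappa$ be an uncountable cardinal. Suppose $\varphi$ assigns to each finite $H\subseteq\kappa$ a countable set with $\omega\subseteq\varphi(H)\subseteq\kappa$. Call $S\subseteq\kappa$ *$\varphi$-closed* if $\varphi(H)\subseteq S$ for all finite $H\subseteq S$.

The $\varphi$-closed sets are infinite and are stable under intersections and directed unions. Every infinite subset of $\kappa$ is contained in one of the same cardinality. Write $\mathcal C$ for the family of countable $\varphi$-closed sets.

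**Lemma 2.1.** *Let $(X_S)_{S\subseteq\kappa}$ be closed subspaces of $X=X_\kappa$. Suppose that $X_H$ is separable for finite $H$ and that*
$$X_S=\overline{\bigcup\{X_H:H\subseteq S\text{ finite}\}}$$
*for all $S$. Given a projectional skeleton on $X$, there are a map $\varphi$ as above and members $P_M$ $(M\in\mathcal C)$ of the skeleton such that*
$$P_MX=X_M,\qquad P_MP_N=P_M\quad(M\subseteq N),\qquad \sup_M\|P_M\|<\infty .$$

*Proof.* For some $K$, the set $\Sigma_0=\{\sigma:\|T_\sigma\|\le K\}$ is cofinal. Otherwise, for each $n$ choose an index above which all norms exceed $n$. A common upper bound of these indices gives a contradiction.

By recursion on $|H|$, choose $\sigma(H)\in\Sigma_0$, increasing in $H$, with $X_H\subseteq T_{\sigma(H)}X$. Then choose $\varphi(H)$ with $T_{\sigma(H)}X\subseteq X_{\varphi(H)}$.

For $M\in\mathcal C$, take finite sets $H_n\uparrow M$ and put $\sigma(M)=\sup_n\sigma(H_n)$. This does not depend on the sequence, and it is increasing in $M$. The range of $P_M=T_{\sigma(M)}$ is $\overline{\bigcup_nT_{\sigma(H_n)}X}=X_M$. The uniformly bounded projections $T_{\sigma(H_n)}$ converge pointwise to the identity on this range. Hence $T_{\sigma(H_n)}x=T_{\sigma(H_n)}P_Mx\to P_Mx$ for every $x$, and $\|P_M\|\le K$. ∎

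## 3. Proof of Theorem A

In this section $\kappa=\omega_2$. A point of $Z$ will supply the parameters needed to truncate a point of $L$. A skeleton on $L$ alone would have to compute such parameters continuously on a Cantor cube, and we show that this is impossible.

### 3.1. The spaces

We use three families of $\{0,1\}$-valued coordinates:
$$g(a,a')\quad(a,a'\in\kappa),\qquad z(p)\quad(p\in\kappa^3),\qquad u(p;e)\quad(p\in\kappa^3,\ e\subseteq\kappa,\ 1\le|e|\le2).$$
We abbreviate $u(p;\{c\})$ and $u(p;\{c,d\})$ to $u(p;c)$ and $u(p;c,d)$. The *support* of a coordinate is the finite set of ordinals occurring in its index.

Let
$$Z=\{z\in\{0,1\}^{\kappa^3}: z(a,a',b)\,z(b,b',a)=0\text{ for all }a,a',b,b'\}.$$
This is a compact space of weight $\aleph_2$. It is stable under changing coordinates to $0$. Its finitely supported points are therefore dense, so it is Valdivia.

Let $D$ be the Cantor cube of all pairs $(g,u)$. For $S\subseteq\kappa$, let $D_S\subseteq D$ be the closed set defined by these equations:

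- **(D1)** $u(a,a',b;c)=g(a,a')$, if $a,a',c\in S$ and $b\notin S$.
- **(D2)** $u(p;c,d)=u(p;c)$, if $p\in S^3$, $d\in S$ and $c\notin S$.
- **(D3)** $u(a,a',b;c)\,u(b,b',a;c)=0$, if $a,a',b,b'\in S$ and $c\notin S$.

Let $\Omega=[\kappa]^{<\omega}\cup\{\infty\}$ be the one-point compactification of the discrete space of finite subsets of $\kappa$. Put
$$L=(D\times\{\infty\})\ \cup\bigcup_{H\in[\kappa]^{<\omega}}(D_H\times\{H\}).$$
This is a closed subset of $D\times\Omega$, so it is compact and zero-dimensional. Its weight is $\aleph_2$. Let $\chi_H\in C(L)$ be the indicator of the clopen set $D_H\times\{H\}$. We declare its support to be $H$.

### 3.2. The product is Valdivia

For $(g,u)\in D$, $z\in Z$ and $S\subseteq\kappa$, define $(g^S,z^S,u^S)$ as follows. Coordinates supported in $S$ are unchanged. The remaining coordinates are defined successively by
$$g^S(a,a')=0,\qquad z^S(a,a',b)=g^S(a,a'),\qquad u^S(p;e)=z^S(p).$$

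**Lemma 3.1.** *We have $z^S\in Z$ and $(g^S,u^S)\in D_S$. If $H\subseteq S$ and $(g,u)\in D_H$, then $(g^S,u^S)\in D_H$.*

*Proof.* If $z^S(a,a',b)=1$, then $a,a'\in S$. So $z^S(a,a',b)=z^S(b,b',a)=1$ would put all four ordinals in $S$, contradicting $z\in Z$. Hence $z^S\in Z$.

Now consider the equations defining $D_S$. In (D1), both sides equal $z^S(a,a',b)$. In (D2), both sides equal $z^S(p)$. In (D3), the product is $z^S(a,a',b)z^S(b,b',a)=0$.

Finally, each equation defining $D_H$ involves exactly one ordinal outside $H$. If that ordinal is in $S$, the coordinates in the equation are unchanged. If it is not, the equation is one of those defining $D_S$. ∎

**Proposition 3.2.** *The space $L\times Z$ embeds in a Cantor cube so that the finitely supported points of the image are dense in the image.*

*Proof.* Let $h$ be the map on $L\times Z$ with coordinates
$$g(a,a'),\qquad z(a,a',b)+g(a,a'),\qquad u(p;e)+z(p),\qquad \chi_H,$$
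where addition is modulo $2$. It is continuous and injective, hence an embedding. Give each coordinate of $h$ the support of its first summand.

Let $y=(g,u,\tau,z)\in L\times Z$ and let $S$ be finite. Put $\tau^S=\tau$ if $\tau$ is a finite subset of $S$, and $\tau^S=\infty$ otherwise. By Lemma 3.1, $y^S=(g^S,u^S,\tau^S,z^S)$ belongs to $L\times Z$.

The point $h(y^S)$ agrees with $h(y)$ at the finitely many coordinates supported in $S$, and is zero elsewhere. These points converge to $h(y)$ as $S$ increases. ∎

### 3.3. Consequences of a skeleton on $L$

Suppose that $L$ has a retractional skeleton. Let $X_S$ be the closed unital subalgebra of $C(L)$ generated by the functions $g(a,a')$, $u(p;e)$ and $\chi_H$ supported in $S$. By Stone–Weierstrass, $X_\kappa=C(L)$.

Lemma 2.1 gives a map $\varphi$ and retractions $r_M$ $(M\in\mathcal C)$ such that $f\mapsto f\circ r_M$ is a projection onto $X_M$, and $r_Nr_M=r_M$ for $M\subseteq N$. In particular, $r_M$ preserves the values of all functions in $X_M$, and $r_M(y)$ depends only on the values of these functions at $y$.

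**Lemma 3.3.** *For $M\in\mathcal C$, we have $r_M(D\times\{\infty\})\subseteq D_M\times\{\infty\}$.*

*Proof.* Fix $x=(g,u)\in D$, and let $x^S=(g^S,u^S)$ be computed with $z=0$. Choose strictly increasing finite sets $H_n$ with union $M$. By Lemma 3.1, the points $(x^{H_n},H_n)$ belong to $L$. They converge to $(x^M,\infty)$, so
$$r_M(x^{H_n},H_n)\longrightarrow r_M(x^M,\infty)=r_M(x,\infty).$$
Since $\chi_{H_n}\in X_M$, the $n$-th point on the left lies in $D_{H_n}\times\{H_n\}$. Each equation defining $D_M$ is among those defining $D_{H_n}$ for all large $n$. The limit therefore lies in $D_M\times\{\infty\}$. ∎

Let $\mathbb B$ be the Boolean algebra of clopen subsets of $D$. Identify each coordinate of $D$ with the clopen set on which it equals $1$. Let $\mathbb B_S$ be the subalgebra generated by the coordinates supported in $S$.

**Lemma 3.4.** *For all $\varphi$-closed sets $S$, countable or not, there are Boolean homomorphisms $\pi_S:\mathbb B\to\mathbb B_S$ that are the identity on $\mathbb B_S$ and satisfy:*

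- **(B0)** $\pi_S\pi_{S'}=\pi_S$, if $S\subseteq S'$.
- **(B1)** $\pi_Su(a,a',b;c)=g(a,a')$, if $a,a',c\in S$ and $b\notin S$.
- **(B2)** $\pi_Su(p;c,d)=\pi_Su(p;c)$, if $p\in S^3$, $d\in S$ and $c\notin S$.
- **(B3)** $\pi_Su(a,a',b;c)\cap\pi_Su(b,b',a;c)=\emptyset$, if $a,a',b,b'\in S$ and $c\notin S$.

*Proof.* For $M\in\mathcal C$, regard $r_M$ as a map $D\to D_M$ by Lemma 3.3, and put $\pi_MU=r_M^{-1}(U)$. All the assertions follow for countable sets.

For general $S$ and $U\in\mathbb B$, consider the net $(\pi_MU)$ indexed by the sets $M\in\mathcal C$ contained in $S$. It is eventually constant. Otherwise there would be an increasing sequence $(M_n)$ with $\pi_{M_n}U\ne\pi_{M_{n+1}}U$ for all $n$. Let $M=\bigcup_nM_n$. For all large $n$ we have $\pi_MU\in\mathbb B_{M_n}$, and so
$$\pi_{M_n}U=\pi_{M_n}\pi_MU=\pi_MU,$$
a contradiction.

Let $\pi_SU$ be the eventual value. All assertions except (B0) pass directly to eventual values. For (B0), choose $M\in\mathcal C$ inside $S$ large enough to compute $\pi_S$ at both $U$ and $\pi_{S'}U$. Then choose $M'\in\mathcal C$ with $M\subseteq M'\subseteq S'$, large enough to compute $\pi_{S'}U$. We get
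$$\pi_S\pi_{S'}U=\pi_M\pi_{M'}U=\pi_MU=\pi_SU.\qquad∎$$

### 3.4. The contradiction

Choose $\varphi$-closed sets $N\subsetneq N'$ of size $\aleph_1$. Pick $b\in N'\setminus N$ and $c\in\kappa\setminus N'$. Choose $A\in\mathcal C$ containing $b$ and $c$, and pick $a\in N\setminus A$. Define
$$U_{a'}=\pi_{N'}u(a,a',b;c)\quad(a'\in N),\qquad V_{b'}=\pi_{N'}u(b,b',a;c)\quad(b'\in A\cap N').$$
By (B3), every $U_{a'}$ is disjoint from every $V_{b'}$.

By (B0), and by (B1) applied to $A$,
$$\pi_{A\cap N'}V_{b'}=\pi_{A\cap N'}\pi_Au(b,b',a;c)=g(b,b').\tag{3.1}$$

We claim that also
$$\pi_NU_{a'}=g(a,a').\tag{3.2}$$
Put $p=(a,a',b)$. Choose $A'\in\mathcal C$ containing $a,a',b,c$, so large that $\pi_NU_{a'}\in\mathbb B_T$, where $T=A'\cap N$. Pick $d\in N\setminus A'$. Using (B0) at each step, we obtain
$$
\begin{aligned}
\pi_NU_{a'}&=\pi_T\pi_NU_{a'}=\pi_Tu(p;c)\\
&=\pi_Tu(p;c,d)&&\text{by (B2) for }N'\\
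&=\pi_Tu(p;d)&&\text{by (B2) for }A'\text{, with }c,d\text{ interchanged}\\
&=g(a,a')&&\text{by (B1) for }N.
\end{aligned}
$$
This proves (3.2).

There are only countably many sets $V_{b'}$, so they all lie in $\mathbb B_M$ for some countable $M$. The algebra $\pi_N[\mathbb B_M]$ is countable, and each clopen set depends on finitely many coordinates. Since $N$ is uncountable, we can fix $a'\in N$ such that no member of $\pi_N[\mathbb B_M]$ depends on the coordinate $g(a,a')$.

Let $W$ be the set of points of $D$ that agree with some point of $U_{a'}$ at all coordinates supported in $M$. Since $D$ is a Cantor cube, $W\in\mathbb B_M$. Moreover, $W\supseteq U_{a'}$, and $W$ is disjoint from every $V_{b'}$.

By (3.2), $\pi_NW$ contains $g(a,a')$. It does not depend on that coordinate, so
$$\pi_NW=D.$$
By (3.1), $\pi_{A\cap N'}W$ is disjoint from $g(b,b')$ for infinitely many $b'$. It does not depend on all of these coordinates, so
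$$\pi_{A\cap N'}W=\emptyset.$$
Apply $\pi_{A\cap N}$ to both equalities. By (B0), $\pi_{A\cap N}W$ equals both $D$ and $\emptyset$. This contradiction, together with Proposition 3.2, proves Theorem A. ∎

## 4. The Banach spaces

Theorems B and C come from one construction. From now on, fix parameters
$$\kappa=\omega_1,\ \lambda>1\qquad\text{or}\qquad\kappa=\omega_2,\ \lambda=1.$$

We construct a space $X$ with natural projections $Q_M$. These send certain vectors $f_{t,a,b}$ sometimes to a vector $e_t$ and sometimes to $0$. This does not prevent $X$ from being complemented in a Plichko space. However, a Hilbertian term in the norm forces any skeleton on $X$ to use one value $w_t$ in both situations. The resulting errors add up along a branch of a tree.

### 4.1. Admissible sets

For each $c<\kappa$, fix an injection $j_c:c\to\omega_1$. Call a countable set $M\subseteq\kappa$ *admissible* if:

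- $M\cap\omega_1$ is an ordinal;
- whenever $a,b<c$, $b,c\in M$ and $j_c(a)<j_c(b)$, we have $a\in M$.

Let $\mathcal A$ be the family of admissible sets. It is closed under finite intersections, unions of increasing sequences, and passage from $M$ to $M\cap\eta$ for an ordinal $\eta$. Every countable subset of $\kappa$ lies in an admissible set. When $\kappa=\omega_1$, the admissible sets are exactly the countable ordinals.

Call a finite sequence $(b_1,\dots,b_n)$ of distinct ordinals *convex* if $\{i:b_i\in M\}$ is an interval, possibly empty, for every $M\in\mathcal A$.

**Lemma 4.1.** *Let $\mu\in\{\omega_1,\kappa\}$, and let $(y_\xi)_{\xi<\mu}$ be a sequence in a normed space that is not eventually constant. There is $\varepsilon>0$ such that, for every $n$, some convex sequence $(b_1,\dots,b_{2n})$ in $\mu$ satisfies*
$$\|y_{b_{2i-1}}-y_{b_{2i}}\|\ge\varepsilon\qquad(1\le i\le n).$$

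*Proof.* Since $\mu$ has uncountable cofinality, there is $\varepsilon>0$ such that every tail has diameter greater than $4\varepsilon$. We first find unbounded sets $B,B'\subseteq\mu$ with $\|y_\xi-y_\eta\|\ge\varepsilon$ for all $\xi\in B$ and $\eta\in B'$.

Suppose some open ball of radius $\varepsilon$ contains $y_\xi$ for unboundedly many $\xi$. Let $B$ be the set of these indices, and let $B'$ index the terms outside the concentric ball of radius $2\varepsilon$. If there is no such ball, the regularity of $\mu$ lets us choose an $\varepsilon$-separated subsequence of length $\mu$, and we split its index set into two unbounded sets.

It remains to choose a convex sequence alternately from $B$ and $B'$. If $\mu=\omega_1$, every increasing sequence is convex.

If $\mu=\omega_2$, choose sets $B_1,\dots,B_{2n}$ of size $\aleph_1$, contained alternately in $B$ and $B'$, with $B_{i+1}$ entirely below $B_i$. Choose $b_k\in B_k$ successively so that
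$$j_{b_i}(b_l)<j_{b_i}(b_k)\qquad\text{whenever }i<l<k.$$
Each step excludes only countably many candidates. If $i<l<k$ and $b_i,b_k\in M\in\mathcal A$, then $b_l\in M$. So the sequence is convex. ∎

### 4.2. Definition of $X$

Let $\mathcal T$ be the tree of finite sequences of pairs from $\omega_1\times\kappa$, including the empty sequence. Write $|t|$ for the length of $t$, and $s\sqsubseteq t$ if $s$ is an initial segment of $t$.

Let $V$ be the vector space with basis
$$e_t,\quad f_{t,a,b}\qquad(t\in\mathcal T,\ a<\omega_1,\ b<\kappa).$$
We say that these vectors lie *at the node* $t$. Their coordinate functionals are $e_t^*$ and $f_{t,a,b}^*$. The *support* of a node or basis vector is the finite set of ordinals occurring in it. We write $t\subseteq M$ if the support of $t$ is contained in $M$.

For $M\in\mathcal A$, define a linear projection $Q_M$ on $V$. It annihilates all basis vectors at nodes $t\not\subseteq M$. For $t\subseteq M$, put
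$$
Q_Me_t=e_t,\qquad
Q_Mf_{t,a,b}=
\begin{cases}
f_{t,a,b},&a\in M,\ b\in M,\\
e_t,&a\in M,\ b\notin M,\\
0,&a\notin M.
\end{cases}
$$

A *word of length $k$* is a product $W=Q_{M_1}\cdots Q_{M_k}$, where $k\ge0$. On vectors supported in $N$, the operators $Q_M$ and $Q_{M\cap N}$ agree. Thus $Q_MQ_N=Q_{M\cap N}Q_N$, and we may always assume that
$$M_1\subseteq\dots\subseteq M_k.$$
Put
$$G_W=\{(a,b)\in\omega_1\times\kappa: a\in M_l\text{ and }b\notin M_l\text{ for some }l\le k\}.$$
For the empty word, which is the identity, use the conventions $M_1=\kappa$ and $G_W=\emptyset$.

The word $W$ annihilates all basis vectors at nodes $t\not\subseteq M_1$. For $t\subseteq M_1$,
$$
We_t=e_t,\qquad
Wf_{t,a,b}=
\begin{cases}
f_{t,a,b},&a,b\in M_1,\\
e_t,&(a,b)\in G_W,\\
0,&\text{otherwise}.
\end{cases}\tag{4.1}
$$
Indeed, if $\{a,b\}\not\subseteq M_1$, take the largest $l$ with $\{a,b\}\not\subseteq M_l$. The result is $e_t$ if $a\in M_l$ and $0$ otherwise, and $a\in M_l$ is equivalent to $(a,b)\in G_W$.

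For $A,B\in\mathcal A\cup\{\kappa\}$, define the *rectangle functional*
$$\rho_{t,A,B}=\sum_{a\in A\cap\omega_1,\ b\in B}f^*_{t,a,b}.$$
For $t\in\mathcal T$, define
$$\psi_t=\sum_{s\sqsubseteq t}e_s^*\ +\ \rho_{t,\kappa,\kappa}\ +\sum_{s^\frown(\alpha,\beta)\sqsubseteq t}\rho_{s,\alpha+1,\kappa}.\tag{4.2}$$
Thus $\psi_t$ takes only the values $0$ and $1$ on basis vectors, and:

- $\psi_t(e_s)=1$ exactly when $s\sqsubseteq t$;
- $\psi_t(f_{s,a,b})=1$ exactly when $s=t$, or $s^\frown(\alpha,\beta)\sqsubseteq t$ for some $(\alpha,\beta)$ with $a\le\alpha$.

Let $\mathcal H$ be a Hilbert space with an orthonormal basis $(\hat v)$ indexed by the basis vectors $v$ of $V$. Define $J:V\to\mathcal H$ by $Jv=2^{-|t|}\hat v$ for $v$ at the node $t$. For $x\in V$, put
$$\|x\|_0=\max\Big\{\|Jx\|,\ \sup_t|\psi_t(x)|,\ \sup_{t,A,B}|\rho_{t,A,B}(x)|\Big\},$$
$$\|x\|=\sup\{\lambda^{-k}\|Wx\|_0: k\ge0,\ W\text{ a word of length }k\}.\tag{4.3}$$
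Words send basis vectors to basis vectors or to zero, and $\|v\|_0\le1$ for every basis vector $v$. So (4.3) is a finite norm.

Let $X$ be the completion of $V$. Let $X_S$ be the closed span of the basis vectors supported in $S$. The space $X$ has density $\kappa$. Each $Q_M$ extends to a projection of $X$ onto $X_M$ of norm at most $\lambda$. The maps $J$, $\psi_t$ and $\rho_{t,A,B}$ extend with norm at most $1$, and the coordinate functionals are continuous.

Formula (4.3) remains valid on $X$. Its right-hand side is a seminorm dominated by the norm, and the two agree on $V$.

### 4.3. A complemented embedding

**Proposition 4.2.** *There are a 1-Plichko space $E$ of density $\kappa$ and a projection on $E$ of norm at most $\lambda$ whose range is isomorphic to $X$.*

*Proof.* For a basis vector $v$ and a finite set $H\subseteq\kappa$ containing its support, define $y_{v,H}\in\ell_\infty(\mathcal A,X)$ by
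$$y_{v,H}(M)=\begin{cases}v,&H\subseteq M,\\0,&\text{otherwise}.\end{cases}$$
Let $E$ be the closed span of these $\kappa$ vectors.

The functionals $y\mapsto x^*(y(M))$, for $M\in\mathcal A$ and $\|x^*\|\le1$, are 1-norming. Each is nonzero at only countably many of the vectors $y_{v,H}$, because $M$ is countable. Hence $E$ is 1-Plichko.

Put $Ix=(Q_Mx)_{M\in\mathcal A}$, so that $\|I\|\le\lambda$. If $H$ is the support of $t$, then
$$Ie_t=y_{e_t,H},\qquad If_{t,a,b}=y_{f_{t,a,b},\,H\cup\{a,b\}}+y_{e_t,\,H\cup\{a\}}-y_{e_t,\,H\cup\{a,b\}}.$$
Thus $I$ maps $X$ into $E$.

The limit $Ry=\lim_{M\in\mathcal A}y(M)$, taken along inclusion, exists for each generator and hence for all $y\in E$. We have $\|R\|\le1$ and $RI=\mathrm{id}_X$. So $IR$ is the required projection. Since $E$ contains a copy of $X$, its density is exactly $\kappa$. ∎

### 4.4. Two properties of the norm

**Lemma 4.3.** *The operator $J$ is injective on $X$.*

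*Proof.* Suppose $Jx=0$, so all coordinates of $x$ vanish. Fix $t$ and $A,B\in\mathcal A$, and put
$$h(\xi,\eta)=\rho_{t,A\cap\xi,B\cap\eta}(x)\qquad(\xi\le\omega_1,\ \eta\le\kappa).$$
For vectors in $V$, the corresponding function is continuous on $[0,\omega_1]\times[0,\kappa]$. By uniform approximation, $h$ is continuous too. It vanishes when $\xi=0$ or $\eta=0$.

The mixed difference
$$h(\xi+1,\eta+1)-h(\xi+1,\eta)-h(\xi,\eta+1)+h(\xi,\eta)$$
is either $0$ or $f^*_{t,\xi,\eta}(x)$, so it is always $0$. Transfinite induction on $\eta$ gives $h(\xi+1,\eta)=h(\xi,\eta)$. Induction on $\xi$ then gives $h=0$. Hence $\rho_{t,A,B}(x)=0$.

The same holds if $A$ or $B$ equals $\kappa$. Indeed, $\rho_{t,A,B}=\lim_{M\in\mathcal A}\rho_{t,A\cap M,B\cap M}$ pointwise on $V$, and hence on $X$. By (4.2), we conclude that $\|x\|_0=0$.

Each coordinate of $Q_Mx$ is zero, a coordinate of $x$, or of the form
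$$e_t^*(x)+\rho_{t,M,\kappa}(x)-\rho_{t,M,M}(x).$$
Thus $JQ_Mx=0$. By induction, $JWx=0$, and hence $\|Wx\|_0=0$, for every word $W$. Now (4.3) gives $x=0$. ∎

For a finite scalar sequence $p=(p_i)$, let $\|p\|_{\rm int}$ be the maximum of $|\sum_{i\in F}p_i|$ over all intervals $F$ of indices.

**Lemma 4.4.** *Let $a_1,\dots,a_m<\omega_1$ be distinct, let $b_1,\dots,b_n<\kappa$ be distinct, and let $x=\sum_{i,j}p_iq_jf_{t,a_i,b_j}$. Then*
$$\|x\|\le\|p\|_2\|q\|_2+3\Lambda,$$
*where we may take $\Lambda=\|p\|_{\rm int}\|q\|_1$ if $(a_i)$ is convex, and $\Lambda=\|p\|_1\|q\|_{\rm int}$ if $(b_j)$ is convex.*

*Proof.* In either case, every rectangle functional has absolute value at most $\Lambda$ at $x$.

Let $W$ be a word with $Wx\neq0$. By (4.1), $Wx=x'+\gamma e_t$, where $x'$ consists of the terms of $x$ with $a_i,b_j\in M_1$, and
$$\gamma=\sum_{(a_i,b_j)\in G_W}p_iq_j.$$
Every rectangle sum of $x'$ is a rectangle sum of $x$. Each $\psi_s(x')$ is zero or such a sum. Hence $\|x'\|_0\le\|p\|_2\|q\|_2+\Lambda$.

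For fixed $b$, the section of $G_W$ is empty or equals some $M_l\cap\omega_1$. For fixed $a$, it is empty or equals some $\kappa\setminus M_l$. Summing first over the convex sequence gives $|\gamma|\le2\Lambda$. Since $\|e_t\|_0=1$, the estimate follows. ∎

## 5. Rigidity of skeletons on $X$

Suppose that $X$ has a projectional skeleton. Apply Lemma 2.1 to the subspaces $X_S$. We obtain projections $P_M$ $(M\in\mathcal C)$ onto $X_M$, with $P_MP_N=P_M$ for $M\subseteq N$, and a constant $K$ with $\|P_M\|\le K$.

**Lemma 5.1.** *Let $\mu\in\{\omega_1,\kappa\}$. Suppose that $(x_\xi)_{\xi<\mu}$ is a sequence in $X$ such that $x^*(x_\xi)$ is eventually constant for every $x^*\in X^*$. Then there is $x\in X$ such that, for each $M\in\mathcal C$, we have $P_Mx_\xi=P_Mx$ for all large $\xi$.*

*Proof.* Countably many functionals separate the points of $X_M$. Hence $P_Mx_\xi$ has an eventual value $y_M$. For $M\subseteq N$ we have $P_My_N=y_M$.

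If $M_n\uparrow M$, then $y_{M_n}=P_{M_n}y_M\to y_M$, because $X_M=\overline{\bigcup_nX_{M_n}}$ and the projections are uniformly bounded. It follows that the net $(y_M)_{M\in\mathcal C}$ is Cauchy. Otherwise there would be an increasing sequence $(M_n)$ with $\inf_n\|y_{M_{n+1}}-y_{M_n}\|>0$. The limit $x$ of the net satisfies $P_Mx=y_M$ for every $M$. ∎

**Proposition 5.2.** *For every $t\in\mathcal T$ there are $w_t\in X$, $\alpha(t)<\omega_1$ and $\beta(t)<\kappa$ such that the following hold for every $M\in\mathcal C$.*

- **(R1)** *For each $a\in[\alpha(t),\omega_1)$, we have $P_Mf_{t,a,b}=P_Mw_t$ for all large $b<\kappa$.*
- **(R2)** *If $\kappa=\omega_2$, then $P_Mf_{t,a,\beta(t)}=P_Mw_t$ for all large $a<\omega_1$.*

*Proof.* Fix $t$ and write $f_{a,b}=f_{t,a,b}$.

*Step 1: limits of rows and columns.* Fix $a$ and $x^*\in X^*$. Suppose that $(x^*(f_{a,b}))_{b<\kappa}$ is not eventually constant. Take $\varepsilon$ and a convex sequence of length $2n$ from Lemma 4.1. For suitable signs $\theta_i$, Lemma 4.4 gives
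$$n\varepsilon\le x^*\Big(\sum_{i=1}^n\theta_i(f_{a,b_{2i-1}}-f_{a,b_{2i}})\Big)\le\|x^*\|(\sqrt{2n}+6).$$
Here we used $\|(\theta_1,-\theta_1,\dots,\theta_n,-\theta_n)\|_{\rm int}\le2$. This is impossible for large $n$. The same argument applies with $b$ fixed and $a$ varying.

By Lemma 5.1, there are $c_a,d_b\in X$ such that, for every $M\in\mathcal C$,
$$
\begin{aligned}
P_Mf_{a,b}&=P_Mc_a&&\text{for fixed }a\text{ and all large }b<\kappa,\\
P_Mf_{a,b}&=P_Md_b&&\text{for fixed }b\text{ and all large }a<\omega_1.
\end{aligned}\tag{5.1}
$$

*Step 2: averaging.* Let $(a_1,\dots,a_m)$ be convex. Choose $M\in\mathcal C$ with all $c_{a_i}\in X_M$. For any $n$, choose distinct $b_1,\dots,b_n$ so large that $P_Mf_{a_i,b_j}=c_{a_i}$ for all $i,j$. Lemma 4.4 with $q_j=1/n$ gives
$$\Big\|\sum_ip_ic_{a_i}\Big\|=\Big\|P_M\sum_{i,j}\frac{p_i}{n}f_{a_i,b_j}\Big\|\le K\Big(\frac{\|p\|_2}{\sqrt n}+3\|p\|_{\rm int}\Big).$$
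Let $n\to\infty$, and argue symmetrically for $(d_b)$. For convex sequences $(a_i)$ and $(b_j)$ we obtain
$$\Big\|\sum_ip_ic_{a_i}\Big\|\le3K\|p\|_{\rm int},\qquad\Big\|\sum_jq_jd_{b_j}\Big\|\le3K\|q\|_{\rm int}.\tag{5.2}$$

*Step 3: the limits stabilize.* Suppose that $(Jc_a)_{a<\omega_1}$ is not eventually constant. Take $\varepsilon$ and a convex sequence of length $2n$ from Lemma 4.1. By the parallelogram law, there are signs $\theta_i$ with
$$\varepsilon\sqrt n\le\Big\|\sum_{i=1}^n\theta_iJ(c_{a_{2i-1}}-c_{a_{2i}})\Big\|.$$
By (5.2), the right-hand side is at most $6K$. This is impossible for large $n$.

Since $J$ is injective, $c_a$ has a constant value $w_t$ for $a\ge\alpha(t)$, for some $\alpha(t)$. Likewise, $d_b$ has a constant value $w_t'$ for $b\ge\beta(t)$, for some $\beta(t)$. Now (R1) follows from (5.1).

*Step 4: the two values agree when $\kappa=\omega_2$.* Fix $M\in\mathcal C$. There are only $\aleph_1$ values of $a$. Hence a single $b\ge\beta(t)$ satisfies $P_Mf_{a,b}=P_Mc_a$ for all $a<\omega_1$. For this $b$ and large $a$,
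$$P_Mw_t=P_Mc_a=P_Mf_{a,b}=P_Md_b=P_Mw_t'.$$
As $M$ was arbitrary, $w_t=w_t'$. Now (R2) follows from (5.1). ∎

## 6. Proof of Theorems B and C

By Proposition 4.2, it suffices to show that $X$ has no projectional skeleton. Suppose it has one, and keep the notation of Section 5.

By closing off in $\omega$ steps, choose $M\in\mathcal C$ such that $\delta=M\cap\omega_1$ is a limit ordinal and
$$\alpha(t),\beta(t)\in M,\qquad w_t\in X_M\qquad\text{for all nodes }t\subseteq M.$$
We show that $P_M$ is unbounded.

**The test vector.** Fix $n\ge1$. We construct nodes $t_0\sqsubseteq\dots\sqsubseteq t_n$, with $|t_i|=i$ and $t_i\subseteq M$, and vectors $x_0,\dots,x_{n-1}\in V$. Start with the empty node $t_0$.

Suppose $t=t_i$ has been chosen. Take a finite linear combination $v$ of basis vectors supported in $M$ such that $\|w_t-v\|\le1/8$. Choose $\alpha_i<\delta$ greater than $\alpha(t)$ and greater than every countable ordinal in the supports of these basis vectors. Put
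$$t_{i+1}=t^\frown(\alpha_i,\beta(t)).$$

No node extending $t_{i+1}$ occurs in $v$, and every $f_{t,a,b}$ occurring in $v$ has $a\le\alpha_i$. By (4.2), $\psi_s(v)=\psi_t(v)$ for all $s\sqsupseteq t_{i+1}$. Consequently,
$$|\psi_s(w_t)-\psi_t(w_t)|\le\tfrac14\qquad(s\sqsupseteq t_{i+1}).\tag{6.1}$$

We next choose a basis vector $f_i=f_{t,a_i,b_i}$ with $P_Mf_i=w_t$, and define $x_i$. There are two types of index.

*Type I: $\psi_t(w_t)\le1/2$.* Put $a_i=\alpha(t)$ and choose $b_i$ by (R1). Set
$$x_i=e_{t_{i+1}}-f_i.$$

*Type II: $\psi_t(w_t)>1/2$.* If $\kappa=\omega_2$, put $b_i=\beta(t)$ and choose $a_i>\alpha_i$ by (R2). If $\kappa=\omega_1$, choose $a_i$ greater than $\alpha_i$ and all $b_l$ with $l<i$, and then choose $b_i>a_i$ by (R1). In both cases set
$$x_i=f_i.$$

Finally, put $x=\sum_{i<n}x_i$.

**The lower estimate.** For type I we have $P_Mx_i=e_{t_{i+1}}-w_{t_i}$. For type II we have $P_Mx_i=w_{t_i}$. In both cases, (6.1) gives $\psi_{t_n}(P_Mx_i)\ge1/4$. Hence
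$$\|P_Mx\|\ge n/4.\tag{6.2}$$

**The upper estimate.** Let $W=Q_{M_1}\cdots Q_{M_k}$ be a word with $M_1\subseteq\dots\subseteq M_k$. It sends each basis vector to zero or to a basis vector at the same node. Therefore
$$\|JWx\|\le\sum_{i<n}2\cdot2^{-i}\le4.$$
At each node, $Wx$ involves at most one $f$-vector, with coefficient $\pm1$. So every rectangle functional has absolute value at most $1$ at $Wx$.

It remains to estimate $\psi_s(Wx)$ for $s\in\mathcal T$. Each $\psi_s(Wx_i)$ belongs to $\{-1,0,1\}$. Let $m\le n$ be the largest index with $t_m\sqsubseteq s$ and $t_m\subseteq M_1$. The indices $i>m$ contribute $0$, and the index $i=m$, if present, contributes at most $1$ in absolute value.

Now let $i<m$. Then $t_{i+1}\sqsubseteq s$ and $t_{i+1}\subseteq M_1$. In particular, $\alpha_i,\beta(t_i)\in M_1$.

Suppose $i$ has type I. Since $a_i\le\alpha_i$, we have $a_i\in M_1$. By (4.1), $Wf_i$ is $f_i$ or $e_{t_i}$. The functional $\psi_s$ equals $1$ at both of these vectors, and also at $We_{t_{i+1}}=e_{t_{i+1}}$. Hence $\psi_s(Wx_i)=0$.

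Suppose $i$ has type II. Since $a_i>\alpha_i$, we have $\psi_s(f_i)=0$. By (4.1), a nonzero contribution requires $(a_i,b_i)\in G_W$.

- If $\kappa=\omega_2$, this is impossible, because $b_i=\beta(t_i)\in M_1$.
- If $\kappa=\omega_1$, it means that one of the ordinals $M_1,\dots,M_k$ lies in $(a_i,b_i]$. These intervals are pairwise disjoint for indices of type II. So at most $k$ such indices contribute.

We have proved that $\|Wx\|_0\le4$ if $\kappa=\omega_2$, and $\|Wx\|_0\le4+k$ if $\kappa=\omega_1$. Thus
$$
\|x\|\le
\begin{cases}
4,&\kappa=\omega_2,\ \lambda=1,\\[2pt]
\sup_{k\ge0}\,(4+k)\lambda^{-k},&\kappa=\omega_1,\ \lambda>1.
\end{cases}
$$
Both bounds are finite and independent of $n$. Together with (6.2), this contradicts the boundedness of $P_M$.

Hence $X$ has no projectional skeleton. Taking $(\kappa,\lambda)=(\omega_1,1+\varepsilon)$ proves Theorem B. Taking $(\kappa,\lambda)=(\omega_2,1)$ proves Theorem C. ∎

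### Families of complemented separable subspaces

Call a family of closed separable subspaces *rich* if it is upward directed, covers the space, and contains the closure of the union of each of its increasing sequences.

In density $\aleph_1$, a rich family of 1-complemented subspaces makes the space 1-Plichko [8, Corollary 6.2]. Kubiś [9, §7] asked whether, in larger densities, such a family yields a projectional skeleton. Without the norm-one requirement, a counterexample was found by Ferrer, Koszmider and Kubiś [3].

**Corollary 6.1.** *There is a Banach space of density $\aleph_2$ with a rich family of 1-complemented subspaces and no projectional skeleton. For every $\varepsilon>0$, there is a Banach space of density $\aleph_1$ with a rich family of $(1+\varepsilon)$-complemented subspaces and no projectional skeleton.*

*Proof.* In the space $X$, take the subspaces $X_M=Q_MX$ for $M\in\mathcal A$ with $0\in M$. For such sets, $X_M\subseteq X_N$ is equivalent to $M\subseteq N$, as the vectors $f_{\emptyset,0,b}$ show. The family is therefore rich by the closure properties of $\mathcal A$, and $\|Q_M\|\le\lambda$. ∎
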